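\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\tw}{\widetilde{\mathbf w}}
\newcommand{\no}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
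\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bM}{\mathbb M}
\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\title{\bfseries A Short Proof of Higher Order Convergence in the Sharp Interface Limit of Navier--Stokes/Allen--Cahn Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels, Fei, Liu, and Moser recently established the sharp interface limit of a Navier--Stokes/Allen--Cahn system with variable viscosity in two and three dimensions, with error estimates in weighted higher order norms. We give a shorter proof of their theorem, with the same hypotheses, norms and rates. The linearized Allen--Cahn operator is written as a sum of squares, and the phase error is measured in the resulting energy norm. In this norm the action of the velocity error on the phase field is of lower order. Once an explicit solenoidal corrector has been subtracted from the velocity, one Gronwall argument controls the coupled linearized system. The error analysis needs no spectral estimate, no linearized free boundary problem and no third order estimates.
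\end{abstract}

\section{Introduction and Main Result}

Diffuse interface models describe two immiscible fluids by an order parameter $c_\eps$, which passes from $-1$ to $1$ across a layer of width $\eps>0$. To justify such a model one has to recover a free boundary problem as $\eps\to0$. We consider this question for the Navier--Stokes/Allen--Cahn system
\begin{subequations}\label{NSAC}
\begin{align}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\label{NSAC1}\\
\Div\ve_\eps&=0,\label{NSAC2}\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=m_0\big(\Delta c_\eps-\eps^{-2}f'(c_\eps)\big)\label{NSAC3}
\end{align}
\end{subequations}
in $Q_{T_0}=\Omega\times(0,T_0)$, with $(\ve_\eps,c_\eps)=(0,-1)$ on $\p\Omega$ and initial values $(\ve_{0,\eps},c_{0,\eps})$. Here $D\ve$ is the symmetric gradient and $m_0>0$ is fixed. The limit problem is
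\begin{subequations}\label{limit}
\begin{align}
\p_t\ve^\pm+\ve^\pm\cdot\nabla\ve^\pm-\nu^\pm\Delta\ve^\pm+\nabla p^\pm=0,\quad\Div\ve^\pm&=0&&\text{in }\Omega^\pm(t),\\
\jump{\ve^\pm}=0,\quad\jump{2\nu^\pm D\ve^\pm-p^\pm I}\no&=-\sigma H_{\Gamma_t}\no&&\text{on }\Gamma_t,\label{limit2}\\
V_{\Gamma_t}-\no\cdot\ve^\pm&=m_0H_{\Gamma_t}&&\text{on }\Gamma_t,\label{limit3}
\end{align}
\end{subequations}
with $\ve^-=0$ on $\p\Omega$, $\nu^\pm=\nu(\pm1)$ and $\sigma=\int_{-1}^1\sqrt{2f}$. The normal $\no$ points into $\Omega^+(t)$. It orients the normal velocity $V_{\Gamma_t}$, the mean curvature $H_{\Gamma_t}$ and the jump $\jump{\cdot}$.

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and smooth. The viscosity $\nu$ is smooth, bounded together with its derivatives, and $\nu\ge\nu_0>0$. The potential $f$ is smooth, even and positive on $(-1,1)$, with $f(\pm1)=f'(\pm1)=0$ and $\alpha:=f''(\pm1)>0$. The hypersurfaces $\Gamma_t=\p\Omega^+(t)\subset\Omega$ evolve smoothly for $t\in[0,T_0]$, $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$, and $(\ve^\pm,p^\pm)$ is smooth up to the boundary and solves \eqref{limit}.
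\end{assumption}

We write $\Gamma$ and $\Omega^\pm$ for the corresponding subsets of space-time and $d_\Gamma$ for the signed distance, positive in $\Omega^+$. Let $\Gamma(\delta')=\{|d_\Gamma|<\delta'\}$, with time slices $\Gamma_t(\delta')$. Fix $\delta>0$ such that $\overline{\Gamma_t(3\delta)}\subset\Omega$ is a tubular neighborhood for every $t$. There we put $\no=\nabla d_\Gamma$ and $\nabla_\tau=(I-\no\otimes\no)\nabla$. Following \cite{AFLM}, we use the weight
\[
\om=(\eps^2+\tilde d^{\,2})^{1/2},
\]
where $\tilde d$ is smooth, equals $d_\Gamma$ in $\Gamma(2\delta)$ and $\pm1$ in $\Omega^\pm\setminus\Gamma(3\delta)$, and vanishes only on $\Gamma$. The result to be proved is \cite[Theorem~1.2]{AFLM}.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $N\ge3$ be an integer. There exist approximate solutions $(\ve_A,p_A,c_A)$ of order $N$ in the sense of Definition~\ref{def:approx}, and each of them has the following property. For every $R_0>0$ there are $\eps_0,R_1>0$ such that, if $\eps\le\eps_0$ and $(\ve_\eps,c_\eps)$ is a smooth solution of \eqref{NSAC} on $\overline\Omega\times[0,T_\eps)$ with $|c_{0,\eps}|\le1$, whose errors $u=c_\eps-c_A$, $\we=\ve_\eps-\ve_A$ satisfy
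\begin{equation}\label{initial}
\sum_{j+k\le2}\big\|\tfrac{\om^{j+k}}{\eps^j}\nabla^ku(0)\big\|_{L^2(\Omega)}+\|\nabla_\tau u(0)\|_{L^2(\Gamma_0(2\delta))}+\|\we(0)\|_{H^1(\Omega)}\le R_0\eps^{N+\frac12},
\end{equation}
then the solution extends smoothly to $[0,T_0]$, and
\begin{align}
\|(u,\om\nabla u)\|_{L^\infty(0,T_0;L^2)}+\|(\om\p_tu,\om^2\nabla^2u)\|_{L^2(Q_{T_0})}\qquad&\notag\\
+\|(\nabla_\tau u,\om\nabla_\tau\nabla u)\|_{L^2(\Gamma(2\delta))}&\le R_1\eps^N,\label{main1}\\
\|(\we,\om\nabla\we)\|_{L^\infty(0,T_0;L^2)}+\|(\om\p_t\we,\om^{\frac32}\nabla^2\we)\|_{L^2(Q_{T_0})}&\le R_1\eps^{N+\frac12},\label{main2}\\
\|u\|_{L^\infty(Q_{T_0})}&\le R_1\eps^{N-1}.\label{main3}
\end{align}
Moreover, $c_A\to\pm1$ uniformly on compact subsets of $\Omega^\pm$, and $\ve_A=\ve^\pm+O(\eps)$ uniformly in $\Omega^\pm$.
\end{thm}

\begin{rem}
The approximate solution used in \cite{AFLM} comes from \cite{AF} and is covered by Definition~\ref{def:approx}, see Remark~\ref{rem:AF}. Since \cite{AF} is written for $d=2$, we include a construction for both dimensions in Appendix~\ref{app}. A reader who takes the approximate solution as given can skip it.
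\end{rem}

From now on $m_0=1$. The general case reduces to this one under $x'=m_0^{-2}x$, $t'=m_0^{-3}t$, $\ve'=m_0\ve$, $\eps'=m_0^{-2}\eps$, with $\nu$ replaced by $\nu/m_0$. Most of the work concerns the linearized system
\begin{subequations}\label{lin}
\begin{align}
\p_t\we+\ve_A\cdot\nabla\we+\we\cdot\nabla\ve_A&-\Div(2\nu_AD\we+u\bM)+\nabla q\notag\\
&=-\eps\Div(\nabla u\otimes\nabla c_A+\nabla c_A\otimes\nabla u)+\mathbf r_1,\label{lin1}\\
\Div\we&=0,\\
\p_tu+\ve_A\cdot\nabla u+\we\cdot\nabla c_A&=\Delta u-\eps^{-2}f''(c_A)u+r_3,\label{lin3}
\end{align}
\end{subequations}
where $\nu_A=\nu(c_A)$, $\bM=2\nu'(c_A)D\ve_A$, and $(\we,u)=0$ on $\p\Omega$.

\paragraph{Literature overview.}
Comparison with a high order approximate solution goes back to de Mottoni and Schatzman \cite{DS} for the Allen--Cahn equation. Together with Chen's spectral estimate \cite{Chen}, it was applied to other phase field equations in \cite{ABC,CHL}. For $d=2$, Abels and Liu \cite{AL} treated the coupling to Stokes flow, Abels and Fei \cite{AF} treated \eqref{NSAC}, and Abels and Mumtaz \cite{AM} treated a mass-conserving variant. The relative entropy method of Fischer, Laux, and Simon \cite{FLS} avoids spectral estimates. Hensel and Liu \cite{HL} applied it to \eqref{NSAC} for $d=2,3$ and constant viscosity, obtaining rates in energy-type quantities.

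The closest work is \cite{AFLM}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. There the leading part of the error is built from a linearization of \eqref{limit} and from derivatives of the inner expansion. It is inserted into \eqref{lin}, where the singular terms are cancelled order by order, and the rest is estimated up to third derivatives. This also yields finer information on that rest, which we do not reprove. We take from \cite{AFLM} the weight and the separation into a linear estimate and a continuation argument. The weighted Stokes estimates of Section~\ref{sec:higher} are close in spirit to theirs. None of their lemmas is used.

\paragraph{Strategy and novelties.}
We estimate the whole error in an energy of the form $\|\we\|_{L^2}^2+\eps\|u\|_V^2$, where $\|u\|_V^2$ plays the role of the second variation of the Ginzburg--Landau energy. The proof rests on four observations.
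\begin{enumerate}
\item At this level the term $\we\cdot\nabla c_A$ in \eqref{lin3} costs only $\|\we\|_{L^2}\|\we\|_{H^1}$, as a trace would. It can be absorbed, so no leading part of the error has to be solved for.
\item Up to harmless terms, \eqref{lin3} is governed by an explicit sum of squares $\cA$. The curvature term produced by the factorization cancels against the transport term by \eqref{limit3}. The device is the classical ground state substitution, a linearized form of the completion of squares behind \cite{FLS,HL}.
\item The stress $u\bM$ is too large by a factor $\eps^{-1/2}$. We remove its shear part with an explicit solenoidal corrector. This adapts the compensating vector field introduced by Fischer and Hensel \cite{FH} for sharp interfaces with different viscosities.
\item Two standard estimates for the heat equation suffice to control the nonlinear terms for all $N\ge3$.
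\end{enumerate}

Section~\ref{sec:prelim} introduces $\cA$ and proves its elliptic estimates. The energy estimate for \eqref{lin} is derived in Section~\ref{sec:energy}, and the weighted higher order bounds in Section~\ref{sec:higher}. Section~\ref{sec:conv} treats the nonlinear problem.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Function Spaces and Standard Tools}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $L^pX$ for $L^p(0,T;X)$. Constants in $\lesssim$, $\simeq$ and the pointwise symbol $O(\cdot)$ do not depend on $\eps$, on $t\le T\le T_0$, or on the functions being estimated. The parameter $\eps$ is always sufficiently small. The divergence of a matrix is taken row by row, and $\ba\odot\bb=\frac12(\ba\otimes\bb+\bb\otimes\ba)$.

Besides the usual Sobolev, trace and Korn inequalities and basic regularity for the Poisson and heat equations, Sections~\ref{sec:prelim}--\ref{sec:conv} use three standard facts.
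\begin{itemize}
\item[(F1)] For $\mathbf f\in L^2$ and $g\in H^1$ with mean zero, the Stokes problem $-\Delta\mathbf y+\nabla\pi=\mathbf f$, $\Div\mathbf y=g$, $\mathbf y|_{\p\Omega}=0$ has a unique solution $\mathbf y$. It satisfies $\|\mathbf y\|_{H^{k+1}}\lesssim\|\mathbf f\|+\|g\|_{H^k}$ for $k=0,1$ and is smooth for smooth data \cite[Chapter~IV]{Galdi}.
\item[(F2)] If $y$ is smooth and vanishes on $\p\Omega$, then $\|\nabla^2y\|_{L^3(Q_T)}\lesssim\|\p_ty-\Delta y\|_{L^3(Q_T)}+\|y(0)\|_{H^2}$. This is \cite[Theorem~IV.9.1]{LSU} combined with $H^2\subset W^{4/3}_3$.
\item[(F3)] For fixed $\eps$, system \eqref{NSAC} is locally well posed in $H^1\times H^2$, with solutions smooth for positive times. Hence a smooth solution on $[0,T)$ that stays bounded in $H^1\times H^2$ continues smoothly beyond $T$.
\end{itemize}

\subsection{Coordinates and the Weight}
Parametrize $\Gamma_t$ smoothly over a fixed hypersurface $\Sigma\subset\R^d$, and let $s=s(x,t)\in\Sigma$ be the parameter of the point of $\Gamma_t$ closest to $x$. Functions of $(s,t)$ are regarded as functions of $(x,t)$ that are constant along normals. Given $h_\eps(s,t)$, bounded in every $C^k$ uniformly in $\eps$, put as in \cite{CHL,AF}
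\[
z=d_\Gamma-\eps h_\eps,\qquad\rho=z/\eps .
\]
Then $(z,s,t)$ are uniformly smooth coordinates on the tube $\cT=\{|z|<\delta\}\subset\Gamma(\frac32\delta)$. If $\p_{s_i}$ are the components of the surface gradient $\nabla_s$ at fixed $z$, then
\begin{equation}\label{grad}
\nabla=\nabla z\,\p_z+\sum_i\nabla s_i\,\p_{s_i},\quad\p_z=\no\cdot\nabla,\quad\nabla z=\no+O(\eps),\quad|\nabla z|^2=1+\eps^2|\nabla h_\eps|^2.
\end{equation}
Fix a smooth $\zeta=\zeta(z)\in[0,1]$, supported in $(-\delta,\delta)$ and equal to $1$ for $|z|\le\delta/2$, and set $Z_i=\zeta\p_{s_i}$. Let $D_t=\p_t+\mathbf B\cdot\nabla$, where $\mathbf B$ is uniformly smooth, supported in $\Gamma(2\delta)$, and chosen so that in $\cT$ the operator $D_t$ is the time derivative at fixed $(z,s)$. Thus $D_tz=Z_iz=0$ in $\cT$.

The weight satisfies $\eps\le\om\lesssim1$ and $|\p_t\om|+|\nabla\om|+\om|\nabla^2\om|\lesssim1$. We have $\om\simeq\eps(1+|\rho|)$ in $\cT$, and $\om\simeq1$ outside $\{|z|\le\delta/2\}$. On each normal segment, $\int\om^{-2}\,dz\lesssim\eps^{-1}$ and $\sup|\varphi|^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^1}$. Therefore
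\begin{equation}\label{trace}
\eps\|\varphi/\om\|^2\lesssim\|\varphi\|\,\|\varphi\|_{H^1}\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Forces are measured by $\|\bF\|_Y=\|\bF\|_{H^{-1}}+\|\om\bF\|$. Using \eqref{trace} for the first inequality and a cutoff near $\p\Omega$ for the last, we get
\begin{equation}\label{Y}
\|\bF\|_Y\lesssim\eps^{-\frac12}\|\om\bF\|,\qquad\|\Div\bH\|_Y\lesssim\|\bH\|+\|\om\nabla\bH\|,\qquad\|\bF\|_{(H^1)'}\lesssim\|\bF\|_Y.
\end{equation}

\subsection{Optimal Profile and Approximate Solutions}
Let $\theta_0$ solve $\theta_0'=\sqrt{2f(\theta_0)}$, $\theta_0(0)=0$. Then $\theta_0''=f'(\theta_0)$, and $\theta_0\to\pm1$ exponentially as $\rho\to\pm\infty$. Since $\sqrt{2f}$ is smooth on $[-1,1]$, the function $b=\theta_0''/\theta_0'=(\sqrt{2f})'(\theta_0)$ is bounded with all its derivatives and tends to $\mp\sqrt\alpha$ exponentially. Moreover,
\begin{equation}\label{riccati}
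b'+b^2=f''(\theta_0),\qquad\theta_0'\simeq e^{-\sqrt\alpha|\rho|}.
\end{equation}
We abbreviate $\Theta=\theta_0'(z/\eps)$ and will often use that, for $j\ge0$,
\begin{equation}\label{layer}
\|\om^j\Theta\,\psi(s)\|_{L^2(\cT_t)}\lesssim\eps^{j+\frac12}\|\psi\|_{L^2(\Sigma)}.
\end{equation}

\begin{defn}\label{def:approx}
A family $(\ve_A,p_A,c_A)$ of smooth functions on $\overline\Omega\times[0,T_0]$ is an \emph{approximate solution of order $N$} if the following holds for some $h_\eps$ as above and some $\gamma>0$.
\begin{itemize}
\item[(H1)] $c_A=\pm1$ in $\Omega^\pm\setminus\Gamma(2\delta)$, and $|\nabla_{x,t}^k(c_A-\theta_0(\rho))|\lesssim\eps^{2-k}e^{-\gamma|\rho|}$ in $\Gamma(2\delta)$ for $k\le3$.
\item[(H2)] $\ve_A=0$ on $\p\Omega$, $\ve_A=\ve^\pm+O(\eps)$ in $\Omega^\pm$, and $|\nabla\ve_A|+\om|\nabla^2\ve_A|\lesssim1$. In $\cT$, the derivatives $D_t$, $\nabla_s$, $\nabla_s^2$ of $\nabla\ve_A$ are $O(1)$.
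\item[(H3)] Equations \eqref{NSAC1}, \eqref{NSAC2}, \eqref{NSAC3} hold up to residuals $\mathbf R_\eps$, $G_\eps$, $S_\eps$ with
$|(\mathbf R_\eps,S_\eps,G_\eps,\nabla G_\eps,\p_tG_\eps)|\lesssim\eps^{N+1}$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:approx}
Approximate solutions of every order exist.
\end{prop}
This is proved in Appendix~\ref{app}.

\begin{rem}\label{rem:AF}
The functions of \cite[Section~3]{AF} and \cite[Section~2.6]{AFLM} have the inner expansions $\theta_0(\rho)+\sum_{k\ge2}\eps^k\hat c_k(\rho,x,t)$ and $\sum_{k\ge0}\eps^k\hat\ve_k(\rho,x,t)$. Here $\hat c_k$ and $\hat\ve_k-\ve_k^\pm$ decay exponentially with all derivatives as $\rho\to\pm\infty$, the $\ve_k^\pm$ being the outer terms. This gives (H1). The leading velocity is $\hat\ve_0=\chi(\rho)\ve^++(1-\chi(\rho))\ve^-$ with a smooth step function $\chi$. Since $\ve^+-\ve^-$ is a smooth multiple of $d_\Gamma=\eps(\rho+h_\eps)$, the gradient of $\hat\ve_0$ contains no negative power of $\eps$, and (H2) follows. Finally, (H3) is part of the residual bounds with which these functions are constructed.
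\end{rem}

\subsection{Factorization of the Linearized Allen--Cahn Operator}
Define on all of $\Omega$
\[
\beta=\eps^{-1}\zeta\,b(\rho),\qquad\bb=\beta\nabla z,\qquad\cD u=\nabla u-u\bb,\qquad P=1+\alpha\eps^{-2}(1-\zeta^2).
\]
Where $\zeta=1$ we have $\cD u=\Theta\nabla(u/\Theta)$. With $\cD^*=-\Div-\,\bb\,\cdot\,$, let
\[
\cA=\cD^*\cD+P=-\Delta+U,\qquad U=\Div\bb+|\bb|^2+P.
\]
For a weight $\phi\in\{1,\om\}$ we set
\[
\fq(u,\psi)=\cD u\cdot\cD\psi+Pu\psi,\qquad\cE_\phi(u)=\int_\Omega\phi^2\fq(u,u),\qquad\|u\|_V^2=\cE_1(u)\ge\|u\|^2.
\]

\begin{lem}\label{lem:factor}
We have $|U|\lesssim\eps^{-2}$ and $U\ge\frac\alpha2\eps^{-2}-C\om^{-2}$. For every $u$,
\begin{equation}\label{factor}
\p_tu+\ve_A\cdot\nabla u-\Delta u+\eps^{-2}f''(c_A)u=D_tu+\cA u+O\big(|\cD u|+\tfrac\om\eps|u|\big).
\end{equation}
The components of $\ba=\eps\nabla c_A$ satisfy
\begin{equation}\label{a}
\sqrt P\,|a_i|+|\cD a_i|+|\cA a_i|\lesssim\eps/\om.
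\end{equation}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{U}
U=\eps^{-2}f''(c_A)+\beta\Delta z+O(\om/\eps).
\end{equation}
By definition, $U=(\p_z\beta+\beta^2)|\nabla z|^2+\beta\Delta z+P$. For $|z|\le\delta/2$, \eqref{U} follows from \eqref{riccati}, \eqref{grad} and (H1), even with error $O(1)$. Elsewhere $\om\simeq1$, and both sides equal $\alpha\eps^{-2}+O(\eps^{-1})$. Since $|f''(c_A)-\alpha|\lesssim\eps^2/\om^2$, the bounds on $U$ follow.

The left side of \eqref{factor} minus $D_tu+\cA u$ equals
\[
(\ve_A-\mathbf B)\cdot\cD u+\big[(\ve_A-\mathbf B)\cdot\bb+\eps^{-2}f''(c_A)-U\big]u .
\]
By \eqref{limit3}, the function $\p_td_\Gamma+\ve^\pm\cdot\nabla d_\Gamma-\Delta d_\Gamma$ vanishes on $\Gamma$. Hence $(\ve_A-\mathbf B)\cdot\nabla z=\p_tz+\ve_A\cdot\nabla z=\Delta z+O(\om)$ in $\cT$. By \eqref{U}, the bracket is $O(\om/\eps)$.

Outside $\{|z|\le\delta/2\}$, all terms on the left of \eqref{a} are exponentially small. Inside, $P=1$ and $a_i=\Theta\p_iz+\eps\p_i(c_A-\theta_0(\rho))$. The second summand satisfies \eqref{a} by (H1). For the first, $\cD(\Theta\p_iz)=\Theta\nabla\p_iz$ and
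\[
\cD^*(\Theta\nabla\p_iz)=-\Theta\big(\Delta\p_iz+\beta\,\p_i|\nabla z|^2\big)=O(\Theta).\qedhere
\]
\end{proof}

Derivatives along the layer almost commute with $\cD$. Let $Z$ be one of $D_t,Z_1,\dots,Z_d$, and let $\mathbf t\cdot\nabla$ be its spatial part. Since $Zz=0$ in $\cT$, we have $ZP=0$ and $Zb_j=-\p_j\mathbf t\cdot\bb$ for the components $b_j$ of $\bb$. Hence $Z\cD_ju=\cD_jZu-\p_j\mathbf t\cdot\cD u$, and so
\begin{equation}\label{comm}
Z\fq(u,\psi)=\fq(Zu,\psi)+\fq(u,Z\psi)+O(|\cD u||\cD\psi|).
\end{equation}
Also $|Z_iu|\lesssim|\cD u|$, because $\mathbf t\cdot\bb=0$ for $Z=Z_i$. Finally, integration by parts gives, for $\psi\in H_0^1$,
\begin{equation}\label{green}
\int_\Omega\phi^2\fq(u,\psi)=(\phi\cA u,\phi\psi)-2(\nabla\phi\cdot\cD u,\phi\psi).
\end{equation}

\subsection{Elliptic Estimates}
\begin{lem}\label{lem:elliptic}
For $u\in H^1_0$,
\begin{equation}\label{ell1}
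\|(\om\nabla u,\tfrac\om\eps u)\|^2\lesssim\cE_\om(u)+\|u\|^2\lesssim\|u\|_V^2 .
\end{equation}
For $u\in H^2\cap H_0^1$,
\begin{align}
\|u\|_V+\|Z_jZ_iu\|&\lesssim\|\cA u\|,\label{ell2}\\
\|\om^2\nabla^2u\|+\|(\nabla_\tau u,\om\nabla_\tau\nabla u)\|_{L^2(\Gamma_t(2\delta))}&\lesssim\|\om\cA u\|+\|u\|_V.\label{ell3}
\end{align}
\end{lem}
\begin{proof}
By density we may take $u$ smooth. Expanding the square and integrating by parts,
\[
\cE_\om(u)=\int_\Omega\om^2|\nabla u|^2+\big(\om^2U+\bb\cdot\nabla\om^2\big)u^2 .
\]
By Lemma~\ref{lem:factor}, the coefficient of $u^2$ is at least $\frac\alpha2(\om/\eps)^2-C\om/\eps\ge\frac\alpha4(\om/\eps)^2-C'$. This proves \eqref{ell1}. Next, $\|u\|_V^2=(\cA u,u)\le\|\cA u\|\|u\|_V$.

Put $\psi=Z_iu$. Multiply \eqref{comm} for $Z=Z_i$ by $\phi^2$, integrate, and integrate by parts on the left. Using \eqref{green} and $|Z_i\psi|\lesssim|\cD\psi|$, we find
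\[
\cE_\phi(\psi)\le\Big|\int_\Omega\phi^2\fq(u,Z_i\psi)\Big|+C\|u\|_V\cE_\phi(\psi)^{\frac12}\lesssim\big(\|\phi\cA u\|+\|u\|_V\big)\cE_\phi(\psi)^{\frac12}.
\]
The choice $\phi=1$ gives \eqref{ell2}. The choice $\phi=\om$ and \eqref{ell1} bound $\|\om\nabla Z_iu\|$ by the right side of \eqref{ell3}.

Multiplying $\cA u=-\Delta u+Uu$ by $\om^4u$ and using the lower bound for $U$ yields
\[
\eps^{-2}\|\om^2u\|^2\lesssim\|\om^2u\|\big(\|\om^2\cA u\|+\|\om\nabla u\|+\|u\|\big).
\]
Since $\Delta(\om^2u)=\om^2(Uu-\cA u)+O(\om|\nabla u|+|u|)$, the $H^2$-estimate for the Dirichlet Laplacian now bounds $\|\om^2\nabla^2u\|$. The remaining terms in \eqref{ell3} follow because $|\nabla_\tau g|\lesssim\sum_i|Z_ig|+\om|\nabla g|$ in $\Gamma(2\delta)$ by \eqref{grad}, which we apply to $g=u$ and $g=\nabla u$.
\end{proof}

A splitting along $\theta_0'$ is customary in this subject \cite{Chen,AF,AFLM}. The following version is explicit. Put
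\begin{equation}\label{split}
\xi(s,t)=\frac12\int_{-\eps}^\eps\frac u\Theta\,dz,\qquad u^\sharp=\eps^{-1}\zeta\Theta\xi,\qquad u^\flat=u-u^\sharp .
\end{equation}

\begin{lem}\label{lem:split}
If $u$ vanishes on $\p\Omega$, then, whenever the right sides are finite,
\begin{gather}
\|\xi\|_{H^1(\Sigma)}\lesssim\sqrt\eps\|u\|_V,\qquad\|\xi\|_{H^2(\Sigma)}\lesssim\sqrt\eps\|\cA u\|,\qquad\|\p_t\xi\|_{L^2(\Sigma)}\lesssim\sqrt\eps\|D_tu\|,\label{xi}\\
\|u^\flat\|+\|\om\nabla u^\flat\|\lesssim\sqrt\eps\|\cA u\|,\qquad\|u\|_{L^4}\lesssim\eps^{-\frac14}\|u\|_V.\label{flat}
\end{gather}
\end{lem}
\begin{proof}
For $|z|<\eps$, $\Theta\simeq1$ depends only on $z$. So \eqref{xi} follows by differentiating under the integral, from the Cauchy--Schwarz inequality and \eqref{ell2}.

In $\cT$ let $g=\Theta\p_z(u/\Theta)=\no\cdot\cD u-\eps^{-1}(1-\zeta)b(\rho)u$. Then $\|g\|_{L^2(\cT_t)}\lesssim\|u\|_V$. For fixed $s$, the function $u/\Theta-\xi/\eps$ has mean zero on $(-\eps,\eps)$ and thus vanishes at some $z_0$ there. Consequently
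\[
(u-\eps^{-1}\Theta\xi)(z)=\int_{z_0}^z\frac{\Theta(z)}{\Theta(z')}\,g(z')\,dz'.
\]
By \eqref{riccati} the kernel is $O(e^{-\sqrt\alpha|z-z'|/\eps})$, so Young's convolution inequality gives the bound $C\eps\|u\|_V$ in $L^2(\cT_t)$. Outside $\cT$ we have $|u|\lesssim\eps\sqrt P|u|$, and $(1-\zeta)\Theta$ is exponentially small. Hence $\|u^\flat\|\lesssim\eps\|u\|_V$.

From \eqref{layer} and \eqref{xi} we obtain $\|\cD u^\sharp\|\lesssim\|u\|_V$ and $\|\om^2\Delta u^\sharp\|\lesssim\|\cA u\|$. By the second bound and \eqref{ell3},
\[
\|\om\nabla u^\flat\|^2\lesssim\|u^\flat\|\big(\|\om^2\Delta u^\flat\|+\|u^\flat\|\big)\lesssim\eps\|\cA u\|^2 .
\]
By the first, $\nabla u^\flat=\cD u-\cD u^\sharp+u^\flat\bb$ has norm at most $C\|u\|_V$. Sobolev's inequality in $\Omega$ and on $\Sigma$ now gives $\|u^\flat\|_{L^4}\lesssim\|u\|_V$ and $\|u^\sharp\|_{L^4}\lesssim\eps^{-3/4}\|\xi\|_{H^1}\lesssim\eps^{-1/4}\|u\|_V$.
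\end{proof}

\section{Energy-Type Estimates for the Linearized System}\label{sec:energy}

In this section and the next, $(\we,q,u)$ is a smooth solution of \eqref{lin} on $\overline\Omega\times[0,T]$ with initial values $(\we_0,u_0)$. The data are measured by
\[
\cI=\|\we_0\|_{H^1}+\|(\om\nabla u_0,\tfrac\om\eps u_0)\|+\|\mathbf r_1\|_{L^2Y}+\sqrt\eps\|r_3\|_{L^2(Q_T)} .
\]
Since $\cI$ does not control $\sqrt\eps\|u_0\|_V$, we separate an initial layer. Write $u=u^0+u^1$, where $u^0\in L^2(H^2\cap H^1_0)\cap H^1L^2$ solves
\[
D_tu^0+\cA u^0=0,\qquad u^0(0)=u_0 .
\]
In Sections~\ref{sec:energy} and~\ref{sec:higher}, the symbols $\xi,u^\sharp,u^\flat$ refer to the splitting \eqref{split} of $u^1$. In particular $\xi=0$ at $t=0$.

\begin{thm}\label{thm:energy}
With the stress $\bS$ defined in \eqref{S} below,
\begin{align}
\|(\om\nabla u^0,\tfrac\om\eps u^0)\|_{L^\infty L^2}+\|u^0\|_{L^2V}+\|(\om D_tu^0,\om\cA u^0)\|_{L^2(Q_T)}&\lesssim\cI,\label{en0}\\
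\sqrt\eps\|u^1\|_{L^\infty V}+\sqrt\eps\|(D_tu^1,\cA u^1)\|_{L^2(Q_T)}+\|\we\|_{L^\infty L^2}+\|(\bS,\om^{\frac12}\nabla\we)\|_{L^2(Q_T)}&\lesssim\cI.\label{en1}
\end{align}
\end{thm}
The proof follows three lemmas.

\begin{lem}\label{lem:scalar}
Let $y\in L^2(H^2\cap H_0^1)\cap H^1L^2$, $g=D_ty+\cA y$ and $\phi\in\{1,\om\}$. Then
\[
\ddt\cE_\phi(y)+\tfrac12\|\phi D_ty\|^2+\|\phi\cA y\|^2\le\|\phi g\|^2+C\|y\|_V^2 .
\]
\end{lem}
\begin{proof}
It suffices to consider smooth $y$, for which $D_ty=0$ on $\p\Omega$. By \eqref{comm} and \eqref{green},
\[
\ddt\cE_\phi(y)\le2\int_\Omega\phi^2\fq(y,D_ty)+C\|y\|_V^2\le2(\phi\cA y,\phi D_ty)+C\|y\|_V\big(\|\phi D_ty\|+\|y\|_V\big).
\]
Now use $2\cA y\,D_ty=g^2-(\cA y)^2-(D_ty)^2$ and Young's inequality.
\end{proof}

We turn to the momentum equation. In $\cT$, decompose the symmetric matrix $\bM$ as
\[
\bM=\lambda I+2\nu_A\,\bm\odot\no+\bM',\qquad\lambda=\no\cdot\bM\no,\qquad\bm=\nu_A^{-1}(\bM\no-\lambda\no).
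\]
Then $\bm\cdot\no=0$ and $\bM'\no=0$. By (H1) and (H2), the fields $\bM,\bm,\bM'$ remain bounded after applying any one of $\om\nabla$, $D_t$, $\nabla_s$, $\nabla_s^2$. We set
\begin{equation}\label{S}
\bE=u^\sharp\,\bm\odot\no,\qquad\bS=2\nu_A(D\we+\bE),
\end{equation}
and $\ell(t)=\|u^0\|_V+\|\om\cA u^0\|+\|\mathbf r_1\|_Y+\sqrt\eps\|r_3\|$.

\begin{lem}\label{lem:force}
With a modified pressure $\pi$, equation \eqref{lin1} reads
\begin{equation}\label{mom}
\p_t\we+\ve_A\cdot\nabla\we+\we\cdot\nabla\ve_A-\Div\bS+\nabla\pi=\bF,\qquad\text{where }\ \|\bF\|_Y\lesssim\sqrt\eps\|\cA u^1\|+\ell .
\end{equation}
\end{lem}
\begin{proof}
Since $\ba=\eps\nabla c_A$ is a gradient, the capillary term in \eqref{lin1} equals
\[
-\ba\Delta u+u\Delta\ba-\nabla\Div(u\ba)=\ba\,\cA u-u\,\cA\ba-\nabla\Div(u\ba).
\]
Thus \eqref{mom} holds with $\pi=q+\Div(u\ba)-\lambda u^\sharp$ and
\[
\bF=\ba\,\cA u^1-u\,\cA\ba+\ba\,\cA u^0+\Div\big((u^0+u^\flat)\bM\big)+\Div(u^\sharp\bM')+\mathbf r_1 .
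\]
By \eqref{a} and \eqref{Y}, the first two terms have $Y$-norm at most $C\sqrt\eps(\|\cA u^1\|+\|u\|)$. For the third, \eqref{a} gives $\|\om\ba\cA u^0\|\lesssim\|\om\cA u^0\|$ and, for $\bphi\in H_0^1$,
\[
|(\cA u^0,\ba\cdot\bphi)|\le\|u^0\|_V\|\ba\cdot\bphi\|_V\lesssim\|u^0\|_V\|\bphi\|_{H^1}.
\]
The fourth term is bounded by \eqref{Y}, \eqref{ell1} and \eqref{flat}. In the fifth, $\p_z(u^\sharp\bM')\no=0$, so \eqref{grad} gives
\[
|\Div(u^\sharp\bM')|\lesssim\eps|\p_z(u^\sharp\bM')|+|\nabla_s(u^\sharp\bM')|\lesssim\eps^{-1}\Theta(|\xi|+|\nabla_s\xi|).
\]
By \eqref{Y}, \eqref{layer} and \eqref{xi}, its $Y$-norm is at most $C\|\xi\|_{H^1}\lesssim\sqrt\eps\|u^1\|_V$.
\end{proof}

The term $\bE$ has size $\|u^1\|$, without a factor $\sqrt\eps$. It is removed by the following corrector.

\begin{lem}\label{lem:corrector}
There is a solenoidal field $\bW\in L^2H_0^1\cap H^1H^{-1}$ with $\bW(0)=0$ and
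\begin{gather*}
\|\bW\|+\sqrt\eps\|\bW/\om\|\lesssim\|\xi\|_{H^1},\qquad\|\p_t\bW\|_{H^{-1}}\lesssim\|\p_t\xi\|_{L^2}+\|\xi\|_{H^1},\\
\|D\bW+\bE\|+\|\om^{\frac12}\nabla\bW\|\lesssim\|\xi\|_{H^2}.
\end{gather*}
\end{lem}
\begin{proof}
In $\cT$ let $\mathbf k$ solve $\p_z^2\mathbf k=-\eps^{-1}\Theta\bm$ with $\mathbf k=\p_z\mathbf k=0$ at $z=0$. Since $\int\eps^{-1}\Theta\,dz\le2$, both $\mathbf k$ and $\p_z\mathbf k$ are bounded, together with their derivatives $D_t$, $\nabla_s$, $\nabla_s^2$. Put
\[
\bW=\Div\Psi,\qquad\Psi=\zeta\xi\,(\mathbf k\otimes\no-\no\otimes\mathbf k).
\]
As $\Psi$ is antisymmetric, $\Div\bW=0$. The pointwise bounds $|\nabla\Psi|\lesssim|\xi|+|\nabla_s\xi|$ and $|\p_t\Psi|\lesssim|\p_t\xi|+|\xi|+|\nabla_s\xi|$ give the first two estimates.

Next, $\p_z^2\Psi=-u^\sharp(\bm\otimes\no-\no\otimes\bm)+O(|\xi|)$ and $\eps|u^\sharp|\lesssim|\xi|$. Using \eqref{grad} and $\bm\cdot\no=0$, we obtain
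\[
\p_lW_i=\sum_j\p_l\p_j\Psi_{ij}=-u^\sharp m_in_l+O\big(|\xi|+|\nabla_s\xi|+|\nabla_s^2\xi|\big).
\]
The last estimate follows, because $\|\om^{1/2}u^\sharp\|\lesssim\|\xi\|_{L^2}$ by \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
\emph{Step 1: The initial layer.} We have $\frac12\ddt\|u^0\|^2+\|u^0\|_V^2\le C\|u^0\|^2$, so $\|u^0\|_{L^\infty L^2}+\|u^0\|_{L^2V}\lesssim\cI$. Since $|\bb|+\sqrt P\lesssim\eps^{-1}$, also $\cE_\om(u_0)\lesssim\cI^2$. Lemma~\ref{lem:scalar} with $\phi=\om$ and \eqref{ell1} now give \eqref{en0}. In particular, $\|\ell\|_{L^2(0,T)}\lesssim\cI$.

\emph{Step 2: The velocity.} Test \eqref{mom} with $\tw=\we-\bW$. We have $\bS=2\nu_AD\tw+2\nu_A(D\bW+\bE)$ and $2\|D\tw\|^2=\|\nabla\tw\|^2$. The convective terms have $H^{-1}$-norm at most $C\|\we\|$. By Lemmas~\ref{lem:force} and~\ref{lem:corrector}, \eqref{xi} and Young's inequality,
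\begin{equation}\label{E1}
\ddt\|\tw\|^2+\nu_0\|\nabla\tw\|^2\le C_1\eps\big(\|D_tu^1\|^2+\|\cA u^1\|^2\big)+C\big(\|\tw\|^2+\ell^2\big).
\end{equation}

\emph{Step 3: The phase field.} By \eqref{lin3}, \eqref{factor}, \eqref{ell1} and $|\nabla c_A|\lesssim1/\om$, the function $g=D_tu^1+\cA u^1=D_tu+\cA u$ satisfies $\|g\|\lesssim\|u\|_V+\|\we/\om\|+\|r_3\|$. The trace inequality \eqref{trace}, Lemma~\ref{lem:corrector} and \eqref{xi} give
\[
\eps\|\we/\om\|^2\lesssim\|\tw\|\|\nabla\tw\|+\eps\|u^1\|_V^2 .
\]
Hence Lemma~\ref{lem:scalar} with $\phi=1$ yields
\begin{equation}\label{E2}
\eps\ddt\|u^1\|_V^2+\frac\eps2\big(\|D_tu^1\|^2+\|\cA u^1\|^2\big)\le C\big(\|\tw\|\|\nabla\tw\|+\eps\|u^1\|_V^2+\ell^2\big).
\end{equation}

\emph{Step 4: Conclusion.} Add $4C_1$ times \eqref{E2} to \eqref{E1}, and absorb $\|\tw\|\|\nabla\tw\|$ by Young's inequality. Since $u^1(0)=0$ and $\tw(0)=\we_0$, Gronwall's lemma gives
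\[
\sup_{[0,T]}\big(\|\tw\|^2+\eps\|u^1\|_V^2\big)+\int_0^T\big(\|\nabla\tw\|^2+\eps\|D_tu^1\|^2+\eps\|\cA u^1\|^2\big)\,dt\lesssim\cI^2 .
\]
By \eqref{xi} this implies
\begin{equation}\label{xibound}
\|\xi\|_{L^\infty H^1}+\|\xi\|_{L^2H^2}+\|\p_t\xi\|_{L^2L^2}\lesssim\cI .
\end{equation}
Now \eqref{en1} follows from $\we=\tw+\bW$ and Lemma~\ref{lem:corrector}.
\end{proof}

\section{Higher Order Estimates for the Linearized System}\label{sec:higher}

We collect the norms of Theorem~\ref{thm:main}, slightly strengthened, in
\begin{align*}
\|(\we,u)\|_{X_T}={}&\|(\we,\om\nabla\we)\|_{L^\infty L^2}+\|(\om\p_t\we,\om^{\frac32}\nabla^2\we)\|_{L^2(Q_T)}\\
&+\sqrt\eps\,\Big(\|(\tfrac\om\eps u,\om\nabla u)\|_{L^\infty L^2}+\eps^{\frac14}\|u\|_{L^\infty L^4}+\|(\om\p_tu,\om^2\nabla^2u)\|_{L^2(Q_T)}\\
&\qquad\qquad+\|(\nabla_\tau u,\om\nabla_\tau\nabla u)\|_{L^2(Q_T\cap\Gamma(2\delta))}\Big).
\end{align*}

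\begin{thm}\label{thm:linear}
Every smooth solution of \eqref{lin} satisfies $\|(\we,u)\|_{X_T}\lesssim\cI$.
\end{thm}
\begin{proof}
\emph{Step 1: The phase field.} Apply \eqref{ell1} to $u^1$ and \eqref{ell3} to $u^0$ and $u^1$, and write $\p_t=D_t-\mathbf B\cdot\nabla$. Then Theorem~\ref{thm:energy} bounds all terms in $u$ except the $L^4$-norm. For this norm we use \eqref{flat} for $u^1$, and
\[
\|u^0\|_{L^4}\lesssim\|u^0\|^{\frac14}\|\nabla u^0\|^{\frac34}\lesssim\eps^{-\frac34}\cI .
\]

For the velocity, write \eqref{mom} as
\begin{equation}\label{mom2}
\p_t\we-\Div\bS+\nabla\pi=\bF':=\bF-\ve_A\cdot\nabla\we-\we\cdot\nabla\ve_A,\qquad\int_\Omega\pi=0,
\end{equation}
and let
\[
J(t)=\|\bF'\|_Y+\|(\we,\bS,\om^{\frac12}\nabla\we)\|+\|(\om^{\frac12}\bE,\om^{\frac32}\nabla\bE,\om^2\p_t\bE)\| .
\]
By \eqref{layer}, the terms in $\bE$ are at most $C(\|\xi\|_{H^1}+\|\p_t\xi\|_{L^2})$. So \eqref{en1}, \eqref{mom} and \eqref{xibound} give $\|J\|_{L^2(0,T)}\lesssim\cI$.

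\emph{Step 2: Second derivatives.} Equation \eqref{mom2} says that $-\nu_A\Delta\we+\nabla\pi=\mathbf f$, where
\[
\mathbf f=\bF'-\p_t\we+2D\we\,\nabla\nu_A+\Div(2\nu_A\bE),\qquad\|\om^{\frac32}\mathbf f\|\lesssim J+\|\om\p_t\we\| .
\]
Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ outside a thin neighborhood of $\p\Omega$ in which $\nu_A=\nu^-$ and $\om\simeq1$. Let $\varphi=\chi\om^{3/2}$, so that $|\nabla\varphi|\lesssim\om^{1/2}$. Testing with $\varphi^2\Delta\we$ and using $\Div\Delta\we=0$ gives $\|\varphi\Delta\we\|\lesssim\|\varphi\mathbf f\|+\|\pi\|$. Two integrations by parts give $\|\varphi\nabla^2\we\|\lesssim\|\varphi\Delta\we\|+\|\om^{1/2}\nabla\we\|$. Near the boundary we apply (F1) to $(1-\chi)(\we,\pi)$. Altogether,
\begin{equation}\label{H2}
\|\om^{\frac32}\nabla^2\we\|\lesssim J+\|\om\p_t\we\|+\|\pi\| .
\end{equation}

\emph{Step 3: The pressure.} Solve $\Delta\psi=\pi$ with homogeneous Neumann condition, so that $\|\nabla\psi\|_{H^1}\lesssim\|\pi\|$, and test \eqref{mom2} with $\nabla\psi$. The time derivative drops out, and \eqref{Y} gives $\|\pi\|\lesssim J+\|\nabla\we\|_{L^2(\p\Omega)}$. The trace inequality for $\om^{3/2}\nabla\we$ yields
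\[
\|\nabla\we\|_{L^2(\p\Omega)}^2\lesssim J\big(J+\|\om^{\frac32}\nabla^2\we\|\big).
\]
Inserting \eqref{H2} and absorbing $\|\pi\|$, we arrive at
\begin{equation}\label{press}
\|\pi\|^2\lesssim J^2+J\|\om\p_t\we\| .
\end{equation}

\emph{Step 4: The time derivative.} Testing \eqref{mom2} with $\om^2\p_t\we$ gives
\[
\|\om\p_t\we\|^2+\int_\Omega\om^2\,\bS:\p_tD\we=\int_\Omega\big(\om^2\bF'-(\bS-\pi I)\nabla\om^2\big)\cdot\p_t\we\lesssim(J+\|\pi\|)\|\om\p_t\we\| .
\]
Since $D\we=\bS/(2\nu_A)-\bE$ and $\om|\p_t\nu_A|\lesssim1$,
\[
\om^2\,\bS:\p_tD\we=\p_t\Big(\frac{\om^2|\bS|^2}{4\nu_A}\Big)-\om^2\,\bS:\p_t\bE+O(|\bS|^2).
\]
With \eqref{press} and Young's inequality we obtain
\[
\ddt\int_\Omega\frac{\om^2|\bS|^2}{4\nu_A}+\frac12\|\om\p_t\we\|^2\lesssim J^2 .
\]
As $\bS(0)=2\nu_AD\we_0$, it follows that $\|\om\bS\|_{L^\infty L^2}+\|\om\p_t\we\|_{L^2(Q_T)}\lesssim\cI$. Now \eqref{press} and \eqref{H2} bound $\om^{3/2}\nabla^2\we$. Finally, Korn's inequality for $\om\we$ gives $\|\om\nabla\we\|\lesssim\|\om\bS\|+\|\om\bE\|+\|\we\|\lesssim\cI$, by \eqref{xibound} and \eqref{en1}.
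\end{proof}

\section{Convergence Result}\label{sec:conv}

Let $\we=\ve_\eps-\ve_A$ and $u=c_\eps-c_A$ be as in Theorem~\ref{thm:main}. The comparison principle for \eqref{NSAC3} gives $|c_\eps|\le1$. The pair $(\we,u)$ satisfies \eqref{lin1} and \eqref{lin3} with $\mathbf r_1=\mathbf N_1-\mathbf R_\eps$ and $r_3=N_3-S_\eps$, where
\begin{align*}
\mathbf N_1&=-\we\cdot\nabla\we+\Div\bH,\qquad N_3=-\we\cdot\nabla u-\eps^{-2}\big(f'(c_\eps)-f'(c_A)-f''(c_A)u\big),\\
\bH&=-\eps\nabla u\otimes\nabla u+2\big(\nu(c_\eps)-\nu(c_A)\big)D\we+2\big(\nu(c_\eps)-\nu(c_A)-\nu'(c_A)u\big)D\ve_A .
\end{align*}
However, $\Div\we=-G_\eps$, where $G_\eps=\Div\ve_A$ has mean zero. Let $\mathbf y$ be the solution in (F1) with $\mathbf f=0$ and $g=G_\eps$. By (H3), $\|\mathbf y\|_{H^2}+\|\p_t\mathbf y\|\lesssim\eps^{N+1}$. Then $(\we+\mathbf y,u)$ solves \eqref{lin}. The additional terms in $\mathbf r_1$ have $Y$-norm $O(\eps^{N+1})$, and the additional term $\mathbf y\cdot\nabla c_A$ in $r_3$ has $L^2$-norm $O(\eps^N)$. Hence Theorem~\ref{thm:linear} and \eqref{initial} give, as long as the solution is smooth on $[0,T]$,
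\begin{equation}\label{apriori}
\|(\we,u)\|_{X_T}\le C_0\big(\eps^{N+\frac12}+\mathcal N_T\big),\qquad\mathcal N_T:=\|\mathbf N_1\|_{L^2Y}+\sqrt\eps\|N_3\|_{L^2(Q_T)},
\end{equation}
where $C_0$ depends on $R_0$ but not on $\eps$ or $T$. In the rest of this section, $\|\cdot\|_p$ is the norm of $L^p(Q_T)$.

\begin{prop}\label{prop:nonlinear}
If $\|(\we,u)\|_{X_T}\le2C_0\eps^{N+\frac12}$, then
\[
\|u\|_\infty\lesssim\eps^{N-1},\quad\|\om\nabla^2u\|_3\lesssim\eps^{N-\frac32},\quad\|\nabla u\|_6\lesssim\eps^{N-\frac74},\quad\mathcal N_T\lesssim\eps^{2N-\frac94}.
\]
\end{prop}
\begin{proof}
The hypothesis, $\om\ge\eps$, Sobolev's inequality and $\|g\|_3^2\lesssim\|g\|_{L^\infty L^2}\|g\|_{L^2H^1}$ give
\begin{equation}\label{list}
\begin{gathered}
\|\we\|_{L^\infty H^1}+\|\we\|_6\lesssim\eps^{N-\frac12},\qquad\|\om\nabla\we\|_3\lesssim\eps^N,\\
\|u\|_{L^\infty L^4}\lesssim\eps^{N-\frac14},\qquad\|\om u\|_3\lesssim\eps^{N+\frac12},\qquad\|\nabla u\|_3\lesssim\eps^{N-\frac32}.
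\end{gathered}
\end{equation}
The phase error solves
\begin{equation}\label{heat}
\p_tu+\ve_\eps\cdot\nabla u-\Delta u=g,\qquad|g|\lesssim\eps^{-2}|u|+|\we|/\om+\eps^{N+1}.
\end{equation}

\emph{Step 1: The maximum norm.} Let $\mathcal U(t,t')$ be the evolution operator of the left side of \eqref{heat} with Dirichlet condition. We recall Nash's argument \cite{Nash}. The operator is a contraction in $L^1$ and $L^\infty$, and the solenoidal drift drops out of the $L^2$-identity. So Nash's inequality $\|y\|^{1+2/d}\lesssim\|\nabla y\|\|y\|_{L^1}^{2/d}$ bounds its norm from $L^1$ to $L^2$ by $C(t-t')^{-d/4}$, with $C$ independent of the drift. The same holds for the adjoint. By duality and interpolation,
\[
\|\mathcal U(t,t')\|_{L^4\to L^\infty}\lesssim(t-t')^{-d/8}.
\]
Add $\eps^{-2}u$ to both sides of \eqref{heat}. By \eqref{list}, $\|g+\eps^{-2}u\|_{L^\infty L^4}\lesssim\eps^{N-9/4}$. By \eqref{initial}, $\|u(0)\|_{L^\infty}\lesssim\|u(0)\|_{H^1}^{1/2}\|u(0)\|_{H^2}^{1/2}\lesssim\eps^{N-1}$. Duhamel's formula gives
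\[
\|u\|_\infty\lesssim\eps^{N-1}+\eps^{N-\frac94}\int_0^\infty e^{-t/\eps^2}t^{-d/8}\,dt\lesssim\eps^{N-1}.
\]

\emph{Step 2: Second derivatives in $L^3$.} Let $K=\|\om\nabla^2u\|_3$. Integration by parts in $\int|\nabla u|^6$ gives
\[
\|\nabla u\|_6^2\lesssim\|u\|_\infty\|\nabla^2u\|_3\lesssim\eps^{N-2}K .
\]
By \eqref{heat},
\[
|(\p_t-\Delta)(\om u)|\lesssim\eps^{-2}\om|u|+|\nabla u|+|\we|+|\we||\nabla u|+\eps^{N+1},
\]
and $\|(\om u)(0)\|_{H^2}\lesssim\eps^{N-1/2}$ by \eqref{initial}. So (F2) and \eqref{list} yield
\[
K\lesssim\eps^{N-\frac32}+\eps^{N-\frac12}(\eps^{N-2}K)^{\frac12}.
\]
Hence $K\lesssim\eps^{N-3/2}$ and $\|\nabla u\|_6\lesssim\eps^{N-7/4}$.

\emph{Step 3: The nonlinear terms.} By Taylor's theorem, (H1) and (H2),
\begin{align*}
|\bH|+\om|\nabla\bH|\lesssim{}&|\nabla u|\big(\eps|\nabla u|+\eps\om|\nabla^2u|+\om|\nabla\we|\big)\\
&+|u|\big(|\nabla\we|+\om|\nabla^2\we|+|u|+\om|\nabla u|\big).
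\end{align*}
The first bracket is $O(\eps^{N-1/2})$ in $L^3(Q_T)$, and the second is $O(\eps^{N-1/2})$ in $L^2(Q_T)$. By Steps 1 and 2 and \eqref{Y}, $\|\Div\bH\|_{L^2Y}\lesssim\eps^{2N-9/4}$. Finally,
\begin{align*}
\|\we\cdot\nabla\we\|_2&\le\|\we\|_6\|\nabla\we\|_3\lesssim\eps^{2N-\frac32},\\
\sqrt\eps\|N_3\|_2&\lesssim\sqrt\eps\big(\|\we\|_6\|\nabla u\|_3+\eps^{-2}\|u\|_4^2\big)\lesssim\eps^{2N-2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence statement is Proposition~\ref{prop:approx}, and the assertions on $c_A$ and $\ve_A$ are contained in (H1) and (H2).

On the maximal interval of smoothness, $\Phi(T)=\|(\we,u)\|_{X_T}$ is continuous. By \eqref{apriori}, $\Phi(T)<2C_0\eps^{N+1/2}$ for small $T$. Since $N\ge3$, we have $2N-\frac94\ge N+\frac34$. So whenever $\Phi(T)\le2C_0\eps^{N+1/2}$, Proposition~\ref{prop:nonlinear} and \eqref{apriori} give
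\[
\Phi(T)\le C_0(1+C\eps^{\frac14})\eps^{N+\frac12}\le\tfrac32C_0\eps^{N+\frac12},
\]
provided $\eps\le\eps_0$ with $\eps_0$ small. This bound therefore persists as long as the solution exists in $[0,T_0]$.

For fixed $\eps$, it follows that $\ve_\eps$ stays bounded in $L^\infty H^1$, that $(\ve_\eps,\nabla c_\eps)$ stays bounded in $L^6(Q_T)$, and that $(\nabla\ve_\eps,\nabla^2c_\eps)$ stays bounded in $L^3(Q_T)$. Then $\p_tc_\eps-\Delta c_\eps$ is bounded in $L^2H_0^1$, and so $c_\eps$ is bounded in $L^\infty H^2$. By (F3) the solution extends to $[0,T_0]$. The bound on $\Phi(T_0)$ contains \eqref{main1} and \eqref{main2}, and Proposition~\ref{prop:nonlinear} gives \eqref{main3}.
\end{proof}

\appendix
\section{Construction of Approximate Solutions}\label{app}

We prove Proposition~\ref{prop:approx} by matched asymptotic expansions, as in \cite{ABC,CHL,AF}, arranged as an iteration on the residuals. Each step uses one linear problem, for which no initial values are prescribed.

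\begin{lem}\label{lem:P}
Let $\mathbf f,g$ be smooth up to the boundary in $\Omega^\pm$, with $\int_\Omega g=0$ for all $t$, and let $\mathbf g_1,g_2$ be smooth on $\Gamma$. Let $\mathcal B_2,\mathcal B_1$ be linear differential operators on $\Gamma_t$ of orders two and one, with smooth coefficients. Then there are $(\we,q)$, smooth up to the boundary in $\Omega^\pm$, and a smooth $\eta(s,t)$, such that $\we=0$ on $\p\Omega$ and
\begin{equation}\label{P}
\begin{aligned}
\p_t\we+\ve^\pm\cdot\nabla\we+\we\cdot\nabla\ve^\pm-\Div(2\nu^\pm D\we)+\nabla q=\mathbf f,\quad\Div\we&=g&&\text{in }\Omega^\pm,\\
\jump{\we}=-\eta\jump{\p_\no\ve^\pm},\quad\jump{2\nu^\pm D\we-qI}\no&=\mathcal B_2\eta+\mathbf g_1&&\text{on }\Gamma,\\
\p_t\eta-\Delta_{\Gamma_t}\eta+\mathcal B_1\eta&=\no\cdot\we^-+g_2&&\text{on }\Gamma.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
The field $\mathbf j=\jump{\p_\no\ve^\pm}$ is tangential, because $\ve^\pm$ are solenoidal and agree on $\Gamma$. Extend the geometry, coefficients and data smoothly to $[-t_0,T_0]$, keeping $\mathbf j\cdot\no=0$ and $\int g=0$, with data that vanish near $-t_0$. In $\Omega^+$ let
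\[
\bW=-\Div\big(\zeta(d_\Gamma)\,d_\Gamma\,\eta\,(\mathbf j\otimes\no-\no\otimes\mathbf j)\big),
\]
and let $\bW=0$ in $\Omega^-$. This field is solenoidal and has the jump $-\eta\mathbf j$. As in Lemma~\ref{lem:corrector}, its norm in $H^1(\Omega^+(t))$ and the norm of $\p_t\bW$ in the dual of that space are at most $C(\|\eta\|_{H^2}+\|\p_t\eta\|_{L^2})$.

Pull the problem back by smooth diffeomorphisms of $\overline\Omega$ that map $\Gamma_0$ to $\Gamma_t$, using the Piola transform for velocities. Subtract from $\we$ the field $\bW$ and an $H^1_0$-valued lifting of $g$ that is smooth in time. The remainder $\tw$ is sought among the solenoidal fields in $H_0^1$. Its weak formulation consists of forms on fixed spaces that depend smoothly on $t$.

Discretize $\tw$, but not $\eta$, by a Galerkin scheme with smooth solenoidal fields and zero initial values. Solving the heat equation for $\eta$ turns the scheme into a linear Volterra system, whose solution is smooth and vanishes near $-t_0$. Test the equation for $\tw$ with $\tw$, and that for $\eta$ with $\p_t\eta$. With equivalent time-dependent norms, elliptic regularity on $\Sigma$ and the trace inequality, we get
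\begin{align*}
\ddt\|\tw\|^2+c\|\nabla\tw\|^2&\le C\big(\|\tw\|^2+\|\eta\|_{H^2}^2+\|\p_t\eta\|_{L^2}^2+1\big),\\
\ddt\|\eta\|_{H^1}^2+c\big(\|\eta\|_{H^2}^2+\|\p_t\eta\|_{L^2}^2\big)&\le C\big(\|\eta\|_{H^1}^2+\|\tw\|\|\nabla\tw\|+1\big).
\end{align*}
These close exactly like \eqref{E1} and \eqref{E2}. The $j$-th time derivatives satisfy the same system, up to a multiple of a bounded form in $\p_t^j\tw$ on $L^2$ and terms with fewer time derivatives. By induction they obey bounds of the same kind. In the limit we obtain a weak solution that is smooth in time, with $\we\in H^1(\Omega^\pm(t))$, $q\in L^2$ and $\eta\in H^2$.

It remains to gain spatial regularity. Suppose that all time derivatives of $\we$ lie piecewise in $H^m$ and those of $\eta$ lie in $H^{m+1/2}$. The last line of \eqref{P} then improves $\eta$ to $H^{m+3/2}$. The first two lines form a stationary Stokes transmission problem with force in $H^{m-1}$, velocity jump in $H^{m+1/2}$ and stress jump in $H^{m-1/2}$. Elliptic regularity \cite{ADN} gives $(\we,q)\in H^{m+1}\times H^m$ piecewise, and likewise for the time derivatives. Induction on $m$ completes the proof.
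\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
A \emph{profile} is a smooth function of $(\rho,s,t)$ all of whose derivatives are $O(e^{-\gamma|\rho|})$ for every $\gamma<\sqrt\alpha$. Fix a smooth $\chi(\rho)$, equal to $0$ for $\rho\le-1$ and to $1$ for $\rho\ge1$. Near $\Gamma$ we use the ansatz $\rho=d_\Gamma/\eps-h$ and
\[
c=\theta_0(\rho)+\eps^2\check c,\qquad\ve=\chi\tilde\ve^++(1-\chi)\tilde\ve^-+\eps\check\ve,\qquad p=\chi\tilde p^++(1-\chi)\tilde p^-+\check p .
\]
The function $h(s,t)$, the profiles $\check c,\check\ve,\check p$, and the smooth functions $\tilde\ve^\pm,\tilde p^\pm$ on $\overline\Omega\times[0,T_0]$ are polynomials in $\eps$. At $\eps=0$ the latter extend $\ve^\pm,p^\pm$, and $\tilde\ve^-=0$ on $\p\Omega$. For $|d_\Gamma|\ge\delta$ the ansatz differs from $(\pm1,\tilde\ve^\pm,\tilde p^\pm)$ by exponentially small terms, which we cut off inside $\Gamma(2\delta)$. Then (H1) and (H2) hold, as in Remark~\ref{rem:AF}.

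Put $\mu=-\Delta c+\eps^{-2}f'(c)$ and $\bT=2\nu(c)D\ve-pI$. With $p_A=p-\frac\eps2|\nabla c|^2-\frac1\eps f(c)$, the three residuals are
\[
\p_t\ve+\ve\cdot\nabla\ve-\Div\bT-\eps\mu\nabla c,\qquad\p_tc+\ve\cdot\nabla c+\mu,\qquad\Div\ve .
\]
Each has the form $\chi R^++(1-\chi)R^-+\check R$. The \emph{outer residual} $R^\pm$ is that of $(\pm1,\tilde\ve^\pm,\tilde p^\pm)$, and the \emph{layer residual} $\check R$ decays exponentially in $\rho$. Taylor expansion in $d_\Gamma=\eps(\rho+h)$ expands $\check R$ in powers of $\eps$, with profiles as coefficients.

We say that the ansatz has \emph{level $k$} if the outer residuals are $O(\eps^k)$ in $\Omega^\pm$ and the three layer residuals begin with $\eps^{k-1}\bF$, $\eps^{k-1}F$ and $\eps^kG$. It is \emph{balanced} if, in addition, the outer residuals are $O(\eps^{k+1})$ in $\Omega^\pm$ and
\[
\int_\R\bF\,d\rho=0,\qquad\int_\R F\theta_0'\,d\rho=0 .
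\]
A smooth function vanishing in $\Omega^+$ is flat on $\Gamma$, hence smaller than any power of $\eps$ on the support of $\chi$, and similarly for $\Omega^-$. So level $N+2$ implies (H3). We reach it by alternating Steps 2 and 3 below.

\emph{Step 1: Level zero.} Take $h=0$, zero profiles, and $\eps$-independent extensions of $\ve^\pm,p^\pm$. In the variables $(\rho,s,t)$ we have $\ve=\ve^\pm|_\Gamma+O(\eps)$, $\mu=\eps^{-1}H_{\Gamma_t}\theta_0'+O(1)$ and $\bT=\bT_0+O(\eps)$. Here $\bT_0\to\bT^\pm:=2\nu^\pm D\ve^\pm-p^\pm I$ as $\rho\to\pm\infty$. Thus $F=0$ by \eqref{limit3}, and $\bF=-\p_\rho\bT_0\no-H_{\Gamma_t}\theta_0'^2\no$ has integral zero by \eqref{limit2}. The ansatz is balanced of level $0$.

\emph{Step 2: From balanced level $k$ to level $k+1$.} The function
\[
c_*=\theta_0'\int_0^\rho(\theta_0')^{-2}\int_{-\infty}^{\rho'}F\theta_0'\,d\rho''\,d\rho'
\]
is a profile, by \eqref{riccati} and $\int F\theta_0'=0$. It solves $-\p_\rho^2c_*+f''(\theta_0)c_*=-F$, and it vanishes if $k=0$. Define profiles $\mathbf y$ and $p_*$ by
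\[
\no\cdot\mathbf y=-G,\qquad\nu(\theta_0)\big(\mathbf y+(\no\cdot\mathbf y)\no\big)-p_*\no=\int_{-\infty}^\rho(\bF+F\theta_0'\no)\,d\rho' .
\]
The right side is a profile because the ansatz is balanced. Adding $\eps^{k+1}c_*$, $\eps^{k+1}\int_{-\infty}^\rho\mathbf y$ and $\eps^kp_*$ to $c$, $\ve$ and $p$ cancels $\bF$, $F$ and $G$. Since $\int_{-\infty}^\rho\mathbf y-\chi\int_\R\mathbf y$ is a profile, the form of the ansatz is preserved if we add to $\tilde\ve^+$ an extension of $\eps^{k+1}\int_\R\mathbf y$ that is constant along normals near $\Gamma$. The outer residuals remain $O(\eps^{k+1})$.

\emph{Step 3: Balancing at level $k\ge1$.} Add $\eps^{k-1}\eta$ to $h$ and $\eps^k(\we^\pm,q^\pm)$ to $(\tilde\ve^\pm,\tilde p^\pm)$, keeping the profiles. We require $\we^-=0$ on $\p\Omega$, and that $\we_*=\we^\pm+\eta\p_\no\ve^\pm$ on $\Gamma$ be the same for both signs.

In the variables $(\rho,s,t)$, the distance $d_\Gamma$ changes by $\eps^k\eta$. Hence $\ve$ changes by $\eps^k\we_*+O(\eps^{k+1})$. Up to $O(\eps^k)$, the operators $\nabla$ and $\p_t$ change by $-\eps^{k-1}\nabla\eta\,\p_\rho$ and $-\eps^{k-1}\p_t\eta\,\p_\rho$. As $\p_\rho\ve=O(\eps)$ and $\p_\rho\we_*=0$, the quantities $\nabla\ve$, $\p_t\ve$ and $\bT$ change by $O(\eps^k)$. The leading change $\eps^k\bT_*$ of $\bT$ satisfies
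\[
\bT_*\to2\nu^\pm D\we^\pm-q^\pm I+\eta\p_\no\bT^\pm\qquad\text{as }\rho\to\pm\infty,
\]
because $\bT$ agrees there with the outer stress up to exponentially decaying terms. Put $\mathcal J\eta=\Delta_{\Gamma_t}\eta-\eta\,\p_\no\Delta d_\Gamma$. From
\[
\Delta\theta_0(\rho)=\theta_0''\,(\eps^{-2}+|\nabla h|^2)+\theta_0'\,(\eps^{-1}\Delta d_\Gamma-\Delta h)
\]
we see that $\mu$ changes by $\eps^{k-1}(\theta_0'\mathcal J\eta+\kappa\theta_0'')+O(\eps^k)$, for some $\kappa(s,t)$. So the level is preserved, and $F$ and $\bF$ change by
\begin{gather*}
\theta_0'\,\big(\no\cdot\we_*-\p_t\eta-\ve^\pm\cdot\nabla\eta+\mathcal J\eta\big)+\kappa\theta_0'',\\
-\p_\rho\bT_*\no+\p_\rho\bT_0\nabla\eta-(\theta_0'\mathcal J\eta+\kappa\theta_0'')\theta_0'\no+H_{\Gamma_t}\theta_0'^2\nabla\eta ,
\end{gather*}
respectively. Since $\int\theta_0'\theta_0''=0$, the function $\kappa$ drops out of both balance conditions.

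The $\eps^k$-coefficients of the outer residuals change by the left sides of the first line of \eqref{P}. Therefore the new ansatz is balanced precisely when $(\we^\pm,q^\pm,\eta)$ solves a system of the form \eqref{P}, with smooth data determined by the old ansatz. The old velocity vanishes on $\p\Omega$ and satisfies $\Div\ve=-\eps^kg+O(\eps^{k+1})$ in $L^1(\Omega)$, so $\int_\Omega g=0$. Lemma~\ref{lem:P} provides a solution, which we extend smoothly across $\Gamma$.
\end{proof}

\end{document}
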